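\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\mbbS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Monotone Search for Minimum-Cost Markov Chains\\ with Applications to Binary AIFV-$m$ Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golin and Patupat proved that, for every fixed $m$, a cheapest binary AIFV-$m$ code can be constructed in weakly polynomial time. Their proof combines the Ellipsoid algorithm, the Poincar\'e--Miranda theorem and a long case analysis of code trees.

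We give a short, self-contained proof that uses none of these. To test a guess for the optimal cost, it suffices to find any fixed point of a certain monotone map on a grid, and nested binary search finds one. Besides the known dynamic program for a single tree, only three elementary facts about code trees are needed.

The first part of the paper treats general Markov chains. It also contains a shorter proof of Golin and Patupat's reduction of that problem to linear programming. The second part specializes to AIFV-$m$ codes.
\end{abstract}

\section{Introduction}

Write $[m]=\{0,\ldots,m-1\}$. For each $k\in[m]$ we are given, implicitly, a large set of candidates for state $k$ of a Markov chain. Each candidate has its own cost and transition probabilities. The \emph{minimum-cost Markov chain problem} asks for one candidate per state, chosen so that the average cost under the stationary distribution is as small as possible.

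The motivating instance is binary AIFV-$m$ coding \cite{HYH}. There the candidates are code trees for $n$ source symbols with $b$-bit probabilities. The first algorithms were iterative \cite{IY,FIY}, and only exponential bounds were known for them. Golin and Harb \cite{GH} solved the case $m=2$ in polynomial time by binary search. Golin and Patupat \cite{GP} then proved the following two results.
\begin{itemize}
\item[(I)] For every fixed $m$, a minimum-cost binary AIFV-$m$ code can be constructed in time polynomial in $n$ and $b$.
\item[(II)] The general problem is solvable in polynomial time, given a box that contains a highest point of the \emph{Markov chain polytope} and a polynomial time routine for local optimization on that box.
\end{itemize}
They obtain (II) from the Ellipsoid algorithm and deduce (I) from (II). The deduction is the longest part of their paper. The dynamic programs for local optimization \cite{IY,GP22} work only on the unit cube, so a highest point has to be located there. This is done with the Poincar\'e--Miranda theorem. Checking its boundary conditions takes an enlarged class of trees, a five-part normal form, a case analysis and a counting argument \cite[Section 8]{GP}.

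The closest later work is by Dolatabadi, Golin and Zamani \cite{DGZ}. They replace the Ellipsoid algorithm by nested binary search for $m=3$, and state that the method extends to larger $m$. Their proof imports the same boundary conditions from \cite{GP}. It also follows a curve on which two lower envelopes meet, in order to approximate the point where all three meet.

Our proof of (I) never locates that point and does not need it to exist. It only tests whether a guess $y$ for the optimal cost is too low or too high. Any fixed point of a rounded, monotone map answers this question. The analysis in \cite[Section 8]{GP} is then replaced by three facts:
\begin{itemize}
\item a tree of any type is also a tree of type $0$;
\item each type contains a shallow tree whose codewords are all leaves;
\item a symbol at an internal node can be moved to a new leaf one level lower.
\end{itemize}

Although (I) no longer depends on (II), we reprove (II) as well. That proof keeps the Ellipsoid algorithm and the pruning procedure of \cite{GP}. A single perturbation argument replaces both the study of hyperplane intersections and the termination theorem for the iterative algorithm, which \cite{GP} takes from \cite{DGZ}.

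Several of our tools are known. Lemma \ref{lem:avg} is standard for Markov decision processes \cite{Odoni}, and its identity also appears in \cite{GP}. Guessing the average cost while treating one state as terminal is classical; see \cite{Bertsekas}. The fixed point search is due to Dang, Qi and Ye \cite{DQY}, and Etessami et al.\ \cite{EPRY} reduced stochastic games to such a search by rounding to a grid. We prove everything that is used for (I).

Part 1, Sections \ref{sec:chains}--\ref{sec:proofs}, concerns general Markov chains. Section \ref{sec:main} states the two main lemmas, Section \ref{sec:alg} turns them into algorithms, and Section \ref{sec:proofs} proves them. Part 2, Sections \ref{sec:codes}--\ref{sec:dp}, concerns AIFV-$m$ codes. Result (I) is Theorem \ref{thm:aifv} and result (II) is Theorem \ref{thm:general}. A reader who wants only (I) can skip Sections \ref{sec:prune}, \ref{sec:ell} and \ref{sec:pruneproof}.

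\section{Markov Chains}\label{sec:chains}

\subsection{The Problem}

\begin{definition}\label{def:problem}
Let $m\ge2$. A \emph{state} $S$ consists of a cost $\ell(S)$ and a probability vector $(q_j(S))_{j\in[m]}$ with $q_0(S)>0$. An instance specifies finite nonempty sets $\mbbS_0,\ldots,\mbbS_{m-1}$ of states; those in $\mbbS_k$ have \emph{type} $k$. A \emph{chain} is a tuple $\bfS=(S_0,\ldots,S_{m-1})$ with $S_k\in\mbbS_k$. It moves from $k$ to $j$ with probability $q_j(S_k)$.
\end{definition}

Since $0$ can be reached from everywhere, a chain has a unique stationary distribution $\pi(\bfS)$. Put
\[
\cost(\bfS)=\sum_{k\in[m]}\pi_k(\bfS)\,\ell(S_k),\qquad \OPT=\min_{\bfS}\cost(\bfS).
\]
The task is to find a chain of cost $\OPT$.

\subsection{Hyperplanes and Lower Envelopes}

\begin{definition}
For $\xx=(x_1,\ldots,x_{m-1})\in\RR^{m-1}$, with the convention $x_0=0$, set
\begin{align*}
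w(\xx,S)&=\ell(S)+\sum_{j\in[m]}q_j(S)\,x_j, & f_k(\xx,S)&=w(\xx,S)-x_k,\\
G_k(\xx)&=\min_{S\in\mbbS_k}w(\xx,S), & g_k(\xx)&=G_k(\xx)-x_k,
\end{align*}
and $h(\xx)=\min_k g_k(\xx)$. Let $S_k(\xx)$ be any type-$k$ state attaining $G_k(\xx)$, and let $\bfS(\xx)=(S_0(\xx),\ldots,S_{m-1}(\xx))$.
\end{definition}

Computing $\bfS(\xx)$ is the \emph{local optimization}. The Markov chain polytope of \cite{GP} is the region $y\le h(\xx)$.

\begin{lemma}\label{lem:avg}
For every chain $\bfS$ and every $\xx$, we have $\cost(\bfS)=\sum_k\pi_k(\bfS)f_k(\xx,S_k)$. Consequently,
\[
h(\xx)\le\OPT\le\cost(\bfS(\xx))\le\max_k g_k(\xx).
\]
\end{lemma}

\begin{proof}
The coefficient of $x_j$ in the sum is $\sum_k\pi_kq_j(S_k)-\pi_j=0$, which gives the identity. The inequalities follow because $f_k(\xx,S_k)\ge g_k(\xx)$, with equality for $S_k=S_k(\xx)$.
\end{proof}

\section{The Main Lemmas}\label{sec:main}

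The two lemmas below are independent of each other. Both are proved in Section \ref{sec:proofs}.

\subsection{Testing a Guess}

Vectors are compared coordinatewise, and a map $F$ is \emph{monotone} if $\xx\le\zz$ implies $F(\xx)\le F(\zz)$. We consider instances for which, for some positive integer $L$,
\begin{equation}\label{eq:cond}
0\le G_0(\xx)\le G_k(\xx)<L\qquad\text{for all }k\in[m]\text{ and }\xx\in[0,L]^{m-1}.
\end{equation}
Let $\eta$ be the reciprocal of a positive integer, and let $\Gamma=\{0,\eta,2\eta,\ldots,L\}$. Write $\lfloor t\rfloor_\eta$ for $t$ rounded down to a multiple of $\eta$.

\begin{lemma}[Threshold test]\label{lem:test}
Assume \eqref{eq:cond} and let $y\in\Gamma$. Then
\[
F^y_k(\xx)=\max\bigl\{0,\ \lfloor G_k(\xx)-y\rfloor_\eta\bigr\},\qquad 1\le k<m,
\]
defines a monotone map $F^y$ of $\Gamma^{m-1}$ into itself. For every fixed point $\xx$ of $F^y$:
\begin{itemize}
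\item[(a)] if $G_0(\xx)\ge y$, then $\OPT\ge h(\xx)\ge y$;
\item[(b)] if $G_0(\xx)<y$, then $\cost(\bfS(\xx))<y+\eta$.
\end{itemize}
\end{lemma}

\subsection{Pruning at a Highest Point}\label{sec:prune}

For $P\subseteq[m]$, let $\mbbS_{k|P}$ consist of those $S\in\mbbS_k$ with $q_j(S)=0$ for all $j\notin P$. The next lemma does not assume \eqref{eq:cond}.

\begin{lemma}[Pruning]\label{lem:prune}
Suppose $\hat\xx$ maximizes $h$ over $\RR^{m-1}$. Call a type-$k$ state $S$ \emph{tight} if $f_k(\hat\xx,S)=h(\hat\xx)$. Start with $P=[m]$. As long as some $k\in P$ has no tight state in $\mbbS_{k|P}$, delete one such $k$ from $P$.

Then the final set $P$ contains $0$. Moreover, every chain that uses a tight state from $\mbbS_{k|P}$ for each $k\in P$ has minimum cost.
\end{lemma}

\section{Algorithmic Consequences}\label{sec:alg}

\subsection{Two Standard Tools}

\begin{lemma}[\cite{DQY}]\label{lem:fixed}
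Fix $d$, and let $B=[\mathbf a,\mathbf c]$ be a nonempty box in the grid $\Gamma^d$. A fixed point of a monotone map $F:B\to B$ can be found with $O(\log^d|\Gamma|)$ evaluations of $F$.
\end{lemma}

\begin{proof}
Use induction on $d$; the case $d=0$ is trivial. Freeze the last coordinate at the median of its range. The other coordinates of $F$ give a monotone map of this slice into itself. Induction therefore finds a point $\zz$ of the slice such that $F(\zz)$ and $\zz$ agree, except possibly in the last coordinate.

If $F(\zz)=\zz$, stop. If the last coordinate of $F(\zz)$ is the larger one, then $F$ maps $[F(\zz),\mathbf c]$ into itself, because $\xx\ge F(\zz)\ge\zz$ implies $F(\xx)\ge F(\zz)$. Otherwise, symmetrically, $F$ maps $[\mathbf a,F(\zz)]$ into itself. Repeat on the new box. It is nonempty and its last side has at most half as many points as before, so we stop within $1+\log_2|\Gamma|$ rounds.
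\end{proof}

\begin{lemma}\label{lem:gap}
Suppose all $\ell(S)$ and $q_j(S)$ are integer multiples of $2^{-b}$, and let $D=m!\,2^{(m+1)b}$. If two chains have different costs, the costs differ by at least $1/D^2$.
\end{lemma}

\begin{proof}
The vector $\pi(\bfS)$ is the only point, and hence a vertex, of the polytope
\[
\pi\ge0,\qquad \sum_k\pi_k=1,\qquad 2^b\Bigl(\sum_k\pi_kq_j(S_k)-\pi_j\Bigr)=0\quad(j\in[m]).
\]
The coefficients are integers of absolute value at most $2^b$. By Cramer's rule, the $\pi_k$ have a common denominator of at most $m!\,2^{mb}$. So every cost is a fraction with denominator at most $D$.
\end{proof}

\subsection{Fixed $m$: Binary Search}

\begin{theorem}\label{thm:search}
Fix $m$. Suppose \eqref{eq:cond} holds, and all $\ell(S)$ and $q_j(S)$ are integer multiples of $2^{-b}$, where $L$ and $b\ge1$ are known. Put $\beta=b+\log_2 L$. Then a minimum-cost chain can be found with $O(\beta^m)$ local optimizations and arithmetic operations. The local optimizations are at points of $[0,L]^{m-1}$, and all numbers have $O(\beta)$ bits.
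\end{theorem}

\begin{proof}
Take $\eta=1/(2D^2)$, so that $\log|\Gamma|=O(\beta)$. To \emph{test} $y\in\Gamma$, find a fixed point $\xx$ of $F^y$ by Lemma \ref{lem:fixed}. This takes $O(\beta^{m-1})$ local optimizations. Declare $y$ \emph{low} if $G_0(\xx)\ge y$, and \emph{high} otherwise.

By \eqref{eq:cond}, $0$ is low and $L$ is high. Bisect $\Gamma$, always keeping a low left endpoint and a high right endpoint. After $O(\beta)$ tests the endpoints are $y$ and $y+\eta$ for some $y$. Let $\xx$ be the fixed point found for $y+\eta$. Lemma \ref{lem:test} gives
\begin{equation}\label{eq:sandwich}
y\le\OPT\le\cost(\bfS(\xx))<y+2\eta.
\end{equation}
Since $2\eta=1/D^2$, Lemma \ref{lem:gap} shows that $\cost(\bfS(\xx))=\OPT$.
\end{proof}

\subsection{Arbitrary $m$: Linear Programming}\label{sec:ell}

For a closed box $\bfR\subset\RR^{m-1}$, let $t'(\bfR)$ bound the time for the following \emph{restricted} local optimization. Given $\xx\in\bfR$ and $P\subseteq[m]$ with $0\in P$, find for each $k$ a state minimizing $w(\xx,\cdot)$ over $\mbbS_{k|P}$, or report that this set is empty. Let $\varphi$ bound the number of bits in each $\ell(S)$, each $q_j(S)$ and each endpoint of $\bfR$.

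Like \cite{GP}, we use the Ellipsoid theorem \cite{GLS} in the form of \cite[Corollary 14.1a]{Schrijver}. Let $K\subseteq\RR^m$ be a polyhedron defined by rational inequalities of size at most $\psi$ and given by a separation oracle. If a rational linear function has a maximum on $K$, then a maximizer can be found in time polynomial in $m$, $\psi$, the size of the function and the running time of the oracle.

\begin{theorem}[{\cite[Section 4.3]{GP}}]\label{thm:general}
Suppose a known box $\bfR$ contains a point that maximizes $h$ over $\RR^{m-1}$. Then a minimum-cost chain can be found in time polynomial in $m$, $\varphi$ and $t'(\bfR)$.
\end{theorem}

\begin{proof}
The polyhedron $K=\{(\xx,y):\xx\in\bfR,\ y\le h(\xx)\}$ is defined by inequalities of size $O(m\varphi)$. To separate $(\xx,y)$ from $K$, check the sides of $\bfR$ and then the $m$ inequalities $y\le f_k(\xx,S_k(\xx))$. Maximizing $y$ over $K$ gives a maximizer $\hat\xx$ of $h$. The procedure of Lemma \ref{lem:prune} now yields an optimal chain. It takes at most $m$ restricted local optimizations at $\hat\xx$, all with $0\in P$.
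\end{proof}

\section{Proofs of Lemmas \ref{lem:test} and \ref{lem:prune}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:test}}

Each $G_k$ is a minimum of affine functions with nonnegative slopes, so $F^y$ is monotone. Its coordinates lie in $\Gamma$ because $G_k(\xx)-y<L$. Let $\xx$ be a fixed point, and recall that $g_0=G_0$.

(a) For $k\ge1$ we have $G_k(\xx)-y\ge G_0(\xx)-y\ge0$. Hence $x_k=\lfloor G_k(\xx)-y\rfloor_\eta\le G_k(\xx)-y$. So $g_k(\xx)\ge y$ for all $k\in[m]$, and Lemma \ref{lem:avg} applies.

(b) For $k\ge1$ we have $x_k\ge\lfloor G_k(\xx)-y\rfloor_\eta>G_k(\xx)-y-\eta$. So $g_k(\xx)<y+\eta$ for all $k\in[m]$, and Lemma \ref{lem:avg} applies again. \qed

\subsection{Proof of Lemma \ref{lem:prune}}\label{sec:pruneproof}

Suppose every index is deleted, in the order $k_1,\ldots,k_m$. For each $t$, increase $\hat x_{k_t}$ by $\varepsilon^t$, where $\varepsilon>0$. The convention $x_0=0$ can be restored afterwards, since shifting all $m$ coordinates equally changes no $f_k$.

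Because $k_t$ was deleted, a tight state $S$ of type $k_t$ has $q_{k_s}(S)>0$ for some $s<t$. Its value $f_{k_t}$ therefore grows by at least $q_{k_s}(S)\varepsilon^s-\varepsilon^t$, which is positive for small $\varepsilon$. The values of the states that are not tight stay above $h(\hat\xx)$ for small $\varepsilon$. As there are finitely many states, $h$ increases, a contradiction.

So the final $P$ is nonempty. A chain of the stated form never leaves $P$. Hence $0\in P$, and the unique stationary distribution is supported on $P$. By Lemma \ref{lem:avg}, the chain has cost $h(\hat\xx)\le\OPT$. \qed

\section{Binary AIFV-$m$ Codes}\label{sec:codes}

From now on $m\ge2$ is fixed. The source symbols $\sigma_1,\ldots,\sigma_n$ have probabilities $p_1\ge\cdots\ge p_n>0$, which sum to $1$ and are integer multiples of $2^{-b}$. In particular, $n\le2^b$. The definitions below are those of \cite{HYH}, as used in \cite{GP}.

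\subsection{Code Trees}

A node of a binary tree is identified with the binary word that labels its path from the root.

\begin{definition}\label{def:tree}
A \emph{code tree} is a finite binary tree in which each node has one of the following $m+3$ \emph{kinds}.
\begin{itemize}
\item A \emph{complete} node has both children.
\item An \emph{intermediate-$0$} node has only a $0$-child, and an \emph{intermediate-$1$} node has only a $1$-child.
\item A \emph{master node of degree $0$} is a leaf.
\item A \emph{master node $v$ of degree $j$}, where $1\le j<m$, has only a $0$-child. The nodes $v0,\ldots,v0^j$ are intermediate-$0$ nodes, and $v0^{j+1}$ is not.
\end{itemize}
The $n$ symbols are assigned bijectively to the master nodes. Every code tree has \emph{type $0$}. For $1\le k<m$, it also has \emph{type $k$} if $0^k$ is an intermediate-$1$ node. A \emph{binary AIFV-$m$ code} is a tuple $(T_0,\ldots,T_{m-1})$ in which $T_k$ has type $k$.
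\end{definition}

\subsection{The Cost of a Code}

The encoder starts in $T_0$. It outputs the word of the master node that holds the current symbol. If that node has degree $j$, it uses $T_j$ for the next symbol. Suppose $\sigma_i$ has depth $\ell_i$ and degree $d_i$ in a tree $T$. Then $T$ acts as the state
\[
\ell(T)=\sum_i p_i\ell_i,\qquad q_j(T)=\sum_{i:\,d_i=j}p_i,
\]
and so
\begin{equation}\label{eq:w}
w(\xx,T)=\sum_i p_i\,(\ell_i+x_{d_i}).
\end{equation}
Every tree has a leaf, so $q_0(T)>0$. All $\ell(T)$ and $q_j(T)$ are nonnegative integer multiples of $2^{-b}$. The \emph{cost} of a code, its long-run number of bits per symbol, is the cost of the corresponding chain.

\medskip
\noindent\emph{Note: Only finitely many transition vectors occur. Keeping one tree of least $\ell(T)$ for each type and each vector makes the sets $\mbbS_k$ finite, and changes neither $\OPT$ nor any $G_k$.}

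\section{Applying Theorem \ref{thm:search} to Binary AIFV-$m$ Coding}\label{sec:apply}

We must verify \eqref{eq:cond} and carry out local optimization on $[0,L]^{m-1}$.

\subsection{Verifying Condition \eqref{eq:cond}}

\begin{lemma}\label{lem:cond}
Condition \eqref{eq:cond} holds with $L=m+n$.
\end{lemma}

\begin{proof}
For $\xx\ge0$, \eqref{eq:w} gives $G_0(\xx)\ge0$. Every type-$k$ tree has type $0$, so $G_0(\xx)\le G_k(\xx)$. Finally, take a path of intermediate nodes leading to the node $0^k1$, and root there any full binary tree with $n$ leaves. The result has type $k$, and every symbol has degree $0$ and depth at most $k+n$. So $G_k(\xx)\le k+n<L$.
\end{proof}

\subsection{Local Optimization Beyond the Unit Cube}

The next lemma is the known dynamic program, which \cite{GP} and \cite{DGZ} both cite. For completeness, Section \ref{sec:dp} proves it.

\begin{lemma}[\cite{IY,GP22}]\label{lem:dp}
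For rational $\xx\in[0,1]^{m-1}$, the code $\bfS(\xx)$ can be computed in time polynomial in $n$, $b$ and the size of $\xx$.
\end{lemma}

\begin{lemma}\label{lem:extend}
The same holds for every rational $\xx\ge0$.
\end{lemma}

\begin{proof}
Put $x'_j=\min\{x_j,1\}$, and compute $T'=S_k(\xx')$ by Lemma \ref{lem:dp}. For every master node $v$ of $T'$ whose degree $j$ has $x_j>1$, add the leaf $v1$, move the symbol of $v$ there, and make $v$ complete.\footnote{The same local change occurs, for a different purpose, in the counting argument that ends \cite[Section 8]{GP}.} This is possible because $j\ge1$, so $v$ had only a $0$-child.

The intermediate nodes are unchanged. Hence the result $T$ is a type-$k$ tree, and the remaining master nodes keep their degrees. For each moved symbol, the term $\ell_i+x'_j=\ell_i+1$ in \eqref{eq:w} becomes $(\ell_i+1)+x_0$, which is the same. Every other symbol has $x_{d_i}=x'_{d_i}$. Since $\xx'\le\xx$,
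\[
w(\xx,T)=w(\xx',T')=G_k(\xx')\le G_k(\xx),
\]
so $T$ attains $G_k(\xx)$.
\end{proof}

\subsection{The Resulting Algorithm}

\begin{theorem}[{\cite[Section 7.3]{GP}}]\label{thm:aifv}
For every fixed $m\ge2$, a minimum-cost binary AIFV-$m$ code can be constructed in time polynomial in $n$ and $b$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cond}, Theorem \ref{thm:search} applies with $\beta=b+\log_2(m+n)=O(b)$. It makes $O(b^m)$ local optimizations at nonnegative points of $O(b)$ bits. Each takes polynomial time by Lemma \ref{lem:extend}.
\end{proof}

\noindent\emph{Comment.} The Ellipsoid-based algorithm of \cite{GP} has an exponent of $b$ that does not depend on $m$. Our lemmas give this bound too, through Theorem \ref{thm:general} with $\bfR=[0,L]^{m-1}$.
\begin{itemize}
\item Discard the trees with $\ell(T)\ge L$. The tree in Lemma \ref{lem:cond} beats them in every local optimization on $\bfR$, restricted or not. So \eqref{eq:cond} still holds and, by Theorem \ref{thm:search}, $\OPT$ is unchanged. Now $\varphi=O(b)$.
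\item The bisection gives \eqref{eq:sandwich} for arbitrarily small $\eta$, and the fixed point found for the low endpoint has $h\ge y>\OPT-2\eta$. By compactness, $h$ attains its upper bound $\OPT$ on $\bfR$.
\item For restricted local optimization, forbid degrees outside $P$ in Section \ref{sec:dp}. The proof of Lemma \ref{lem:extend} still applies, since the only master nodes it creates have degree $0$.
\end{itemize}

\section{Proof of Lemma \ref{lem:dp}}\label{sec:dp}

We use the top-down signature method of \cite{GR,IY,GP22}, with no attempt to minimize the exponent. Fix $k\in[m]$ and $\xx\in[0,1]^{m-1}$.

\paragraph{Assigning the symbols.}
List the master nodes of a tree by increasing depth, and within one depth by increasing $x_{\mathrm{degree}}$. Since $0\le x_j\le1$, the quantity $\mathrm{depth}+x_{\mathrm{degree}}$ never decreases along this list. By \eqref{eq:w}, it is optimal to assign $\sigma_1,\ldots,\sigma_n$ in list order. We consider only trees labelled in this way.

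\paragraph{The constraints are local.}
The kind of a node determines which children it has. Beyond this and the total of $n$ master nodes, Definition \ref{def:tree} imposes two rules on a type-$k$ tree.
\begin{itemize}
\item If $u$ is a master node of degree $j\ge1$ and $1\le t\le j+1$, then $u0^t$ is an intermediate-$0$ node exactly when $t\le j$.
\item If $k\ge1$, then $0^t$ has a $0$-child for $0\le t<k$, and $0^k$ is an intermediate-$1$ node.
\end{itemize}
The \emph{context} of a node records the last $m$ edges of its path from the root, or all of them if there are fewer. For each edge it records the label and the kind of the upper endpoint. Since $j+1\le m$ and $k<m$, the context of a node determines which kinds the rules allow it. Its context and kind together determine the contexts of its children. The number of contexts depends only on $m$.

\paragraph{A shortest path problem.}
The \emph{signature} of a level consists of the number $i$ of master nodes above it, together with its number of nodes in each context. We have $i\le n$. A level also has at most $n$ nodes, because their subtrees are disjoint and each contains a leaf. Take the polynomially many tuples obeying these two bounds as the vertices of a graph.

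An edge leaving a signature specifies how many nodes of each context receive each allowed kind. There are polynomially many such choices. A choice determines the signature of the next level, and we keep the edge if that signature is a vertex. If the next signature counts $i'$ master nodes, the choice also determines the degrees $d_{i+1},\ldots,d_{i'}$ of the new ones in list order. Give the edge the weight
\[
\sum_{i<r\le i'}p_r\,x_{d_r}+\sum_{r>i'}p_r .
\]

Every type-$k$ tree traces a walk from the signature of the root level to the signature with $i=n$ and no nodes. Conversely, following any such walk level by level builds a type-$k$ tree. Symbol $\sigma_r$ contributes $p_r$ at each level above its own and $p_rx_{d_r}$ at its own level, so the weight of the walk is \eqref{eq:w}. The weights are nonnegative. A shortest path therefore yields $S_k(\xx)$ in polynomial time. \qed

\section{Conclusion and Further Directions}

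The polynomial time construction of optimal AIFV-$m$ codes rests on monotonicity, on condition \eqref{eq:cond} and on a dynamic program for one tree. Theorem \ref{thm:search} may be useful for other families of multi-tree codes. Its condition \eqref{eq:cond} holds whenever costs are nonnegative, $\mbbS_k\subseteq\mbbS_0$ for all $k$, and every type has a state with $q_0=1$ and cost below $L$.

We have aimed at a short proof rather than a fast algorithm. With the $O(n^{m+2})$ dynamic program of \cite{GP22}, our algorithm uses $O(n^{m+2}b^m)$ arithmetic operations. For $m=3$ this exceeds the bound of \cite{DGZ} by a factor of $b$, and it would be interesting to remove that factor without lengthening the argument. Our algorithm is weakly polynomial, and we have not addressed the question in \cite{GP} of finding a strongly polynomial one.

\end{document}
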